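\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{rischthm}{Risch's Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Integration of implicit elementary functions]
{Integration in finite terms of implicit elementary functions:\\ A cohomological approach}
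\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that integration in finite terms is decidable for functions defined implicitly by nonsingular systems of elementary equations. This class is closed under composition and inversion, and it contains the elementary functions, the Lambert $W$ function and the solution of Kepler's equation. Given such a function, in a differential field with explicitly known constants, our algorithm decides whether it has a primitive of the same kind and finds one if it exists. This extends Risch's theorem from explicit to implicit integrands, and no tower of subfields is required. The obstructions to integration form a module over a polynomial ring of symmetries. We compute its finitely generated submodules by means of twisted de Rham cohomology at their associated primes. The method also applies to functions defined implicitly by abelian integrals. As an example, we prove that $W(x)W(x+1)$ has no implicit elementary primitive.
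\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}

Let $k$ be the algebraic closure of an explicitly given finitely generated field of characteristic zero, for example $k=\overline{\Q}$. Let $y_1(x),\dots,y_N(x)$ be a solution of a system
\begin{equation}\label{system}\tag{E}
P_i\big(x,\,y_1,\dots,y_N,\,e^{y_1},\dots,e^{y_N}\big)=0,\qquad 1\le i\le N,
\end{equation}
where the $P_i$ are polynomials over $k$ and the Jacobian determinant with respect to $y_1,\dots,y_N$ is nonzero along the solution. A rational function of $x$, the $y_j$ and the $e^{y_j}$ is called an \emph{implicit elementary function}. Logarithms, algebraic functions and nested expressions can be brought into \eqref{system} with auxiliary unknowns. Thus the class contains all elementary functions, and it is closed under composition and inversion. Familiar examples are the Lambert function $W$, defined by $We^W=x$, and the solution of Kepler's equation $y-\varepsilon\sin y=x$.

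We work with the differential fields that these functions generate. Let $K$ be a finitely generated extension of $k$ of transcendence degree $n+1$. Let $D$ be a derivation of $K$ with field of constants $k$, and suppose that $Dx=1$ for some $x\in K$. We call $K$ \emph{implicitly elementary} if there are $\eta_1,\dots,\eta_n\in K$, linearly independent over $\Q$ modulo $k$, and $\xi_1,\dots,\xi_n\in K^*$ such that
\begin{equation}\label{exp-eq}
D\xi_j=\xi_j\,D\eta_j,\qquad 1\le j\le n .
\end{equation}
A solution of \eqref{system} generates such a field once its constants have been included in $k$ (Proposition~\ref{prop-system}). An \emph{elementary extension} of a differential field is an extension with the same constants that is built in finitely many steps from algebraic elements, logarithms and exponentials. A \emph{primitive} of $f$ is an element $\Phi$ with $D\Phi=f$.

The problem of integration in finite terms asks for a procedure that decides whether a given function has a primitive in a given class. For explicit elementary functions it was solved by Risch \cite{Ris69,Ris70}. The case of algebraic functions was developed by Davenport \cite{Dav81} and Trager \cite{Tra84}, and the general case by Bronstein \cite{Bro90}.

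\begin{rischthm}
There is an algorithm which, given an elementary extension $K$ of $k(x)$ and $f\in K$, decides whether $f$ has a primitive in an elementary extension of $K$.
\end{rischthm}

Implicit functions can enter the problem as primitives or as integrands. The first possibility is well understood. Following Ritt \cite{Rit48}, Risch \cite{Ris76} proved that a primitive which is implicitly elementary over the field of the integrand is elementary over that field. The second possibility presents a different difficulty. Risch's algorithm is a recursion down a tower of differential subfields, and a system such as \eqref{system} does not supply such a tower.

The recursive method has been carried to other towers. Singer, Saunders and Caviness \cite{SSC85} treated Liouvillian integrands, Raab \cite{Raa12} allowed certain non-Liouvillian generators, and there are recent reduction algorithms for transcendental Liouvillian extensions \cite{CDG26} and for Weierstrass-like extensions \cite{CKL26}. Some integrands involving $W$ become elementary under the substitution $x=we^w$ \cite{CGH96}. Jaoui and Kirby \cite{JK25} study implicit elementary functions under the name \emph{exponentially algebraic functions}, and they obtain decision procedures by reduction to Risch's algorithm, with a change of variable where necessary. The parallel method of Risch and Norman needs no tower \cite{Bro07}, but it depends on degree bounds that have been proved only for particular fields; see \cite{DR24,Bla26}. We know of no earlier decision procedure for general implicit elementary integrands.

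In this article we give one. The closed forms $dx$ and $d\eta_j-d\xi_j/\xi_j$ are a basis of $\Omega_{K/k}$, and the dual basis consists of commuting derivations $D,\delta_1,\dots,\delta_n$. One may think of $\delta_j$ as differentiation with respect to the $j$-th constant of integration in \eqref{exp-eq}. These symmetries take the place of the tower.

Let $R$ be a smooth finitely generated $k$-domain of dimension $n+1$. A \emph{commuting frame} on $R$ is an $R$-basis $\delta_0=D,\delta_1,\dots,\delta_n$ of $\Der_k(R)$ whose members commute. The polynomial ring $T:=k[X_1,\dots,X_n]$ then acts on $R$ and on $R/DR$, with $X_j$ acting as $\delta_j$. The module $R/DR$ need not be finitely generated. Our first result is that its finitely generated submodules can nevertheless be computed.

\begin{maintheorem}\label{thm-A}
Let $D,\delta_1,\dots,\delta_n$ be a commuting frame on $R$ such that the kernel of $D$ on $R$ is $k$. There is an algorithm which, given these data and $f_1,\dots,f_m\in R$, computes generators of the $T$-module
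\[
\I:=\Big\{(Q_1,\dots,Q_m)\in T^m:\ \sum_{i=1}^m Q_i(\delta_1,\dots,\delta_n)f_i\in DR\Big\}.
\]
In particular, membership in $DR$ is decidable.
\end{maintheorem}

The elements of $\I$ can be listed, so the task is to recognise when a list generates $\I$. A missing relation must show itself at an associated prime of the module presented by the list. At each such prime we express the question in the de Rham cohomology of a rank one connection, which the algorithm of Oaku and Takayama \cite{OT99,OT01} computes. Passing from integration along fibres to a twisted de Rham complex with parameters is a familiar device in the theory of Gauss--Manin systems and Mellin transforms \cite{Pha79,LS91}. Here the fibres are transcendental curves, and we need special as well as generic values of the parameters.

To pass from $R$ to $K$ one must control poles along invariant hypersurfaces. Ax's theorem \cite{Ax71} shows that inverting a single Wronskian removes all of them. This leads to our main result.

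\begin{maintheorem}\label{thm-B}
There is an algorithm which, given an implicitly elementary field $K$ and $f\in K$, decides
\begin{enumerate}[(i)]
\item whether $f$ has a primitive in $K$;
\item whether $f$ has a primitive in an implicitly elementary differential field containing $K$ or, equivalently, in an elementary extension of $K$.
\end{enumerate}
When the answer to \textup{(ii)} is positive, it returns $c_i\in k$, $u_i\in K^*$ and $v\in K$ with
\begin{equation}\label{liouville}
f=Dv+\sum_i c_i\frac{Du_i}{u_i}.
\end{equation}
\end{maintheorem}

The input consists of a presentation of $K$, the derivation $D$, and the elements $x,\eta_j,\xi_j,f$. As in Risch's theorem, the constants are assumed to be known, so that no question about transcendental numbers arises. Of the classical algorithms we use only the one for algebraic functions of one variable. Termination rests on the ascending chain condition, and we obtain no bound on the running time.

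In Section~\ref{subsec-abelian} we extend the method to functions defined implicitly by abelian integrals. We close with two examples. In the first, the obstruction to integration is visible only at a closed point of $\operatorname{Spec}T$. In the second, it is found at the generic point.

\section{Implicitly elementary fields and holonomic modules}\label{prelim}

All fields have characteristic zero. The rings in which we compute are countable and have decidable equality. Hence, when an equation is known to have a solution in such a ring, a solution can be found by enumeration. We then say that it is found \emph{by search}. Over $k$ and its finitely generated extensions we use the standard algorithms for finitely presented modules over polynomial rings, including the computation of kernels and of associated primes \cite{GTZ88,EHV92}.

\subsection{The theorems of Ax and Rosenlicht}

\begin{theorem}[{\cite[Theorem~3]{Ax71}}]\label{thm-ax}
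Let $L$ be a differential field with field of constants $C$, and let $n\ge1$. Suppose that $\eta_1,\dots,\eta_n\in L$ and $\xi_1,\dots,\xi_n\in L^*$ satisfy \eqref{exp-eq}, and that the $\eta_j$ are linearly independent over $\Q$ modulo $C$. Then $\trdeg_C C(\eta_1,\dots,\eta_n,\xi_1,\dots,\xi_n)\ge n+1$.
\end{theorem}

\begin{lemma}[{\cite[Proposition~4]{Ros76}}]\label{lem-ros}
Let $E\subseteq L$ be fields, and let $c_1,\dots,c_s\in E$ be linearly independent over $\Q$. If $dv+\sum_i c_i\,du_i/u_i=0$ in $\Omega_{L/E}$, then $v,u_1,\dots,u_s$ are algebraic over $E$.
\end{lemma}

Any sum $\sum_j c_j\,d\xi_j/\xi_j$ can be rewritten with coefficients that are linearly independent over $\Q$, by choosing a $\Z$-basis of the group generated by the $c_j$. The new arguments are monomials in the $\xi_j$ with nonzero exponent vectors. We also need the following observation from \cite{Ax71}.

\begin{lemma}\label{lem-const}
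Let $(L,D)$ be a differential field with field of constants $C$. If some closed forms $\theta_j\in\Omega_{L/C}$ with $\theta_j(D)=0$ are linearly dependent over $L$, then they are linearly dependent over $C$.
\end{lemma}

\begin{proof}
By Cartan's formula, the Lie derivative of $\theta_j$ along $D$ is zero. Take a shortest relation $\sum a_j\theta_j=0$, with one coefficient equal to $1$. Its Lie derivative $\sum (Da_j)\theta_j=0$ is shorter, so every $Da_j$ is zero.
\end{proof}

\subsection{Implicitly elementary fields}
For elements satisfying \eqref{exp-eq}, we put
\begin{equation}\label{theta}
\theta_0:=dx,\qquad \theta_j:=d\eta_j-\frac{d\xi_j}{\xi_j}\quad(j\ge1).
\end{equation}
These forms are closed, $\theta_0(D)=1$, and $\theta_j(D)=0$ for $j\geq1$.

\begin{lemma}\label{lem-frame}
Let $K$ be a differential field with constants $k$, let $Dx=1$, and let $\eta_j,\xi_j$ satisfy \eqref{exp-eq}. Then $\theta_0,\dots,\theta_n$ are linearly independent over $K$ if and only if $\eta_1,\dots,\eta_n$ are linearly independent over $\Q$ modulo $k$.
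\end{lemma}

\begin{proof}
For integers $m_j$, equation \eqref{exp-eq} shows that $\sum m_j\eta_j\in k$ if and only if $\prod\xi_j^{m_j}\in k$. In that case $\sum m_j\theta_j=0$. Conversely, suppose that the forms are dependent. Evaluation at $D$ shows that $\theta_0$ does not occur in the relation. By Lemma~\ref{lem-const}, we have $d(\sum c_j\eta_j)=\sum c_j\,d\xi_j/\xi_j$ with $c_j\in k$ not all zero. Lemma~\ref{lem-ros} then gives $\prod\xi_j^{m_j}\in k$ for some nonzero $(m_j)\in\Z^n$.
\end{proof}

Thus, if $K$ is implicitly elementary, then $\theta_0,\dots,\theta_n$ is a basis of $\Omega_{K/k}$. We write $\delta_0,\dots,\delta_n$ for the dual basis of $\Der_k(K)$. Then $\delta_0=D$, and the $\delta_i$ commute because the $\theta_j$ are closed.

\begin{proposition}\label{prop-system}
Let $K=k(x,\eta_1,\dots,\eta_N,\xi_1,\dots,\xi_N)$ be a differential field with constants $k$, where $Dx=1$, $\xi_j\ne0$ and $D\xi_j=\xi_jD\eta_j$. Suppose that polynomials $P_1,\dots,P_N$ over $k$ vanish at $(x,\eta,\xi)$, and that the matrix
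\[
\Big(\frac{\partial P_i}{\partial\eta_j}+\xi_j\frac{\partial P_i}{\partial\xi_j}\Big)_{1\le i,j\le N}
\]
is invertible there. Then $K$ is implicitly elementary.
\end{proposition}

\begin{proof}
Substitute $d\xi_j=\xi_j(d\eta_j-\theta_j)$ in the equations $dP_i=0$ and solve for the $d\eta_j$. This shows that $\theta_0,\dots,\theta_N$ span $\Omega_{K/k}$. After renumbering, $\theta_0,\dots,\theta_n$ is a basis. Then $\trdeg_kK=n+1$, and Lemma~\ref{lem-frame} applies.
\end{proof}

\subsection{Integration of holonomic modules}
Let $F$ be a finitely generated extension of $k$, let $\OO:=F[t_1,\dots,t_\ell]$, and let $\A:=\OO\langle\partial_1,\dots,\partial_\ell\rangle$ be the Weyl algebra, which acts on $\OO$ on the left. A finitely generated $\A$-module is \emph{holonomic} if its characteristic variety has dimension at most $\ell$. We use the integration algorithm of Oaku and Takayama in the following form; see \cite{OT99,OT01} and \cite[\S\S5.2, 5.5]{SST00}.

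\begin{theorem}\label{thm-OT}
Given a finite presentation of a holonomic right $\A$-module $N$ and an integer $q\geq0$, one can compute an exact sequence
\[
L_{q+1}\to L_q\to\dots\to L_0\to N\to0,
\]
with each $L_i$ free of finite rank, and finitely many cycles in $L_q\otimes_\A\OO$ whose classes form an $F$-basis of $\Tor_q^\A(N,\OO)$.
\end{theorem}

The references work with left modules, which correspond to right modules by transposition. The algorithm uses Gr\"obner bases in $\A$ and the integer roots of a $b$-function in $F[s]$. Both are computable over our fields $F$.

\section{Primitives in rings with a commuting frame}\label{sec-ring}

In this section, $R$ and $\delta_0=D,\delta_1,\dots,\delta_n$ are as in Theorem~\ref{thm-A}, and $M:=R/DR$. We denote the dual basis of $\Omega_{R/k}$ by $\theta_0,\dots,\theta_n$. These forms are closed, because the $\delta_i$ commute.

Let $F$ be a finitely generated extension of $k$, let $\lambda\in F^n$, and put $R_F:=R\otimes_kF$. The \emph{twisted de Rham complex} is $\Omega^\bullet_{R_F/F}$ with the differential
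\[
\nabla z:=dz-\sum_{j=1}^n\lambda_j\,\theta_j\wedge z .
\]
We write $H^p(\lambda)$ for its cohomology. Put $\lambda_0:=0$ and $\nabla_i:=\delta_i-\lambda_i$. If $\theta_J$ is a wedge product of some of the $\theta_i$, then
\[
\nabla(a\,\theta_J)=\sum_{i=0}^n\nabla_i(a)\,\theta_i\wedge\theta_J .
\]
So the twisted de Rham complex is the Koszul cochain complex of the commuting operators $\nabla_0,\dots,\nabla_n$ on $R_F$.

\begin{proposition}\label{prop-exact}
Given $F$, $\lambda$ and $p$-forms $z_1,\dots,z_s$ over $R_F$, one can compute the space of all $c\in F^s$ for which $\sum c_lz_l$ is $\nabla$-exact.
\end{proposition}

\begin{proof}
We make explicit the direct image of the connection under a closed embedding in affine space. Write $R_F=\OO/J$ with $\OO=F[t_1,\dots,t_\ell]$, and lift each $\delta_i$ to a derivation $\tilde\delta_i\in\A$ of $\OO$. Then $\tilde\delta_i(J)\subseteq J$, and the vector fields $[\tilde\delta_i,\tilde\delta_j]$ have coefficients in $J$. Hence the left multiplications by $\tilde\delta_i-\lambda_i$, for $0\le i\le n$, are commuting endomorphisms of the right $\A$-module
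\[
B:=\A/J\A=R_F\otimes_\OO\A .
\]
Let $P_\bullet$ be their Koszul complex, numbered so that $P_q$ has cochain degree $n+1-q$. Its zeroth homology is the explicitly presented module
\[
N:=\A\Big/\Big(J\A+\sum_{i=0}^n(\tilde\delta_i-\lambda_i)\A\Big).
\]

For the order filtration, the graded module of $B$ is a polynomial ring $R_F[\zeta_1,\dots,\zeta_\ell]$. The symbols of the $\tilde\delta_i$ are $n+1$ linear forms in $\zeta$ that are independent at every point of $\operatorname{Spec}R_F$. They therefore form a regular sequence, with a quotient of dimension $\ell$. It follows that $P_\bullet$ is a resolution of $N$ and that $N$ is holonomic.

Since $\A$ is free as a left $\OO$-module, $\Tor^\A_q(B,\OO)=\Tor^\OO_q(R_F,\OO)$. This is $R_F$ for $q=0$ and zero otherwise. Thus $P_\bullet\otimes_\A\OO$ is the twisted de Rham complex, and it computes $\Tor^\A_\bullet(N,\OO)$.

Apply Theorem~\ref{thm-OT} with $q=n+1-p$. As the $L_i$ are free and $P_\bullet$ is a resolution, the identity of $N$ lifts to a chain map $L_\bullet\to P_\bullet$, whose values on basis vectors are found by search. After tensoring with $\OO$, this map induces an isomorphism on the $q$-th homology. We thus obtain $\nabla$-closed forms $b_1,\dots,b_e$ whose classes are a basis of $H^p(\lambda)$. The coordinates of any $\nabla$-closed $p$-form $z$ are found by searching for an identity $z=\sum a_ib_i+\nabla\beta$ with $a_i\in F$.

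Finally, linear algebra gives a basis of the space of $c$ for which $\sum c_lz_l$ is $\nabla$-closed. The required space is the kernel of the map from this space to $H^p(\lambda)$, whose matrix we can now compute.
\end{proof}

Let $\p$ be a prime ideal of $T$. From now on, $F$ is the field of fractions of $T/\p$, and $\lambda_j\in F$ is the image of $X_j$. We renumber so that $\lambda_1,\dots,\lambda_r$ is a transcendence basis of $F$ over $k$, and we put $T_0:=k[X_1,\dots,X_r]$. Then $T_0$ embeds in the field $F$, so $F$ is flat over $T_0$. For a $T$-module $V$, define
\[
\Sigma_\p(V):=\{w\in V\otimes_{T_0}F:\ X_jw=\lambda_jw\ \text{ for all } j>r\},
\]
where $X_j$ acts on the first factor and $\lambda_j$ on the second. This is a left exact functor of $V$.

If $V$ is finitely presented, then $\Sigma_\p(V)$ is the part of a finitely presented $F[X_{r+1},\dots,X_n]$-module that is killed by a maximal ideal. So it has finite dimension over $F$, and a basis can be computed. The next lemma is a form of the standard fact that injectivity can be tested on socles at associated primes.

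\begin{lemma}\label{lem-socle}
Let $V$ be a finitely generated $T$-module. A homomorphism $\varphi\colon V\to M$ is injective if and only if $\Sigma_\p(\varphi)$ is injective for every associated prime $\p$ of $V$.
\end{lemma}

\begin{proof}
By left exactness, the kernel of $\Sigma_\p(\varphi)$ is $\Sigma_\p(\ker\varphi)$. This proves one implication. If $\ker\varphi\neq0$, then it contains a copy of $T/\p$ for some associated prime $\p$ of $V$. So it suffices to show that $\Sigma_\p(T/\p)\neq0$.

Let $F_0$ be the field of fractions of $T_0$. Then $(T/\p)\otimes_{T_0}F=F\otimes_{F_0}F$. As $F$ is finite and separable over $F_0$, this ring is a product of fields, and the multiplication map to $F$ is the projection onto one of them. On that factor, $X_j$ acts as $\lambda_j$ for every $j$.
\end{proof}

The central point of the proof is that $\Sigma_\p(M)$ can be described by twisted de Rham cohomology. Note that
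\begin{equation}\label{M-loc}
M\otimes_{T_0}F=R_F\big/\big(\nabla_0R_F+\dots+\nabla_rR_F\big).
\end{equation}

\begin{lemma}\label{lem-coh}
\begin{enumerate}[(i)]
\item Suppose that $r\ge1$. Taking the coefficient of $\theta_0\wedge\dots\wedge\theta_r$ induces an isomorphism $H^{r+1}(\lambda)\to\Sigma_\p(M)$.
\item Suppose that $r=0$, so that $F=k$. Let $e,w_1,\dots,w_n\in R$ satisfy $\nabla_je=Dw_j$ for $1\le j\le n$, and put $z:=e\theta_0+\sum_{j\ge1}w_j\theta_j$. Then $e\in DR$ if and only if $z\in\nabla R+k\theta_1+\dots+k\theta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Koszul complex of $X_1-\lambda_1,\dots,X_r-\lambda_r$ on $T_0\otimes_kF$ is a free resolution of the $T_0$-module $F$. Tensor it with $R$ over $T_0$. Since $F$ is flat, we find that the Koszul complex of $\nabla_1,\dots,\nabla_r$ on $R_F$ has cohomology only in degree $r$, where it is $R\otimes_{T_0}F$.

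Next, consider the exact sequence of $T$-modules
\[
0\longrightarrow k\longrightarrow R\xrightarrow{\ D\ }R\longrightarrow M\longrightarrow0 .
\]
As $r\ge1$, the element $X_1$ belongs to $T_0$. It acts as zero on $k$ and is invertible in $F$, so $k\otimes_{T_0}F=0$. Hence $D$ is injective on $R\otimes_{T_0}F$, with cokernel $M\otimes_{T_0}F$. Therefore the Koszul complex $C^\bullet$ of $\nabla_0,\dots,\nabla_r$ on $R_F$ has cohomology only in its top degree $r+1$. In other words, the projection of $C^\bullet$ onto the module \eqref{M-loc}, placed in degree $r+1$, is a quasi-isomorphism.

This projection commutes with $\nabla_{r+1},\dots,\nabla_n$. Forming the Koszul complex of these operators is an iterated mapping cone, so it preserves quasi-isomorphisms. Applied to $C^\bullet$, it gives the twisted de Rham complex. Applied to \eqref{M-loc}, it gives a complex beginning in degree $r+1$, whose cohomology in that degree is $\Sigma_\p(M)$.

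(ii) If $z=\nabla v+\sum_{j\geq1} c_j\theta_j$, then the coefficients of $\theta_0$ give $e=Dv$. Conversely, let $e=Dv$. Then $z-\nabla v=\sum_{j\ge1}(w_j-\nabla_jv)\theta_j$, and
\[
D(w_j-\nabla_jv)=\nabla_je-\nabla_je=0 .
\]
Hence $w_j-\nabla_jv\in k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A} and a consequence}
We first show that, given finitely many elements of $\I$, one can decide whether the submodule $I$ that they generate equals $\I$.

Put $V:=T^m/I$, and let $\varphi\colon V\to M$ send the $i$-th basis vector to the class of $f_i$. Then $I=\I$ if and only if $\varphi$ is injective. Compute the associated primes of $V$. For each such prime $\p$, compute a basis of $\Sigma_\p(V)$, represented by vectors in $(T\otimes_kF)^m$. Applying these vectors to $(f_1,\dots,f_m)$ gives elements $e_1,\dots,e_s\in R_F$ whose classes lie in $\Sigma_\p(M)$. By Lemma~\ref{lem-socle}, it is enough to decide whether these classes are linearly independent over $F$.

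\emph{Case} 1: $r\ge1$. By Lemma~\ref{lem-coh}(i), there is for each $l$ a $\nabla$-closed $(r+1)$-form $z_l$ in which the coefficient of $\theta_0\wedge\dots\wedge\theta_r$ equals $e_l+\sum_{i=0}^r\nabla_ia_{li}$ for some $a_{li}\in R_F$. We find $z_l$ and the $a_{li}$ by search. By the same lemma, the classes of the $e_l$ are independent if and only if no nontrivial linear combination of the $z_l$ is $\nabla$-exact. Proposition~\ref{prop-exact} decides this.

\emph{Case} 2: $r=0$. The class of $e_l$ lies in $\Sigma_\p(M)$, so there are $w_{lj}\in R$ with $\nabla_je_l=Dw_{lj}$. We find them by search and put $z_l:=e_l\theta_0+\sum_jw_{lj}\theta_j$. Use Proposition~\ref{prop-exact} to compute the space of $(c,c')\in k^s\times k^n$ for which $\sum c_lz_l+\sum c'_j\theta_j$ is $\nabla$-exact. By Lemma~\ref{lem-coh}(ii), the classes of the $e_l$ are independent if and only if $c=0$ throughout this space.

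Now enumerate the pairs $(Q,v)\in T^m\times R$ with $\sum_iQ_i(\delta)f_i=Dv$. Let $I_\nu$ be generated by the first $\nu$ vectors $Q$ so obtained. The modules $I_\nu$ increase and their union is $\I$. Since $T^m$ is Noetherian, $I_\nu=\I$ for some $\nu$. We apply the test above to $I_0,I_1,\dots$ and stop at the first positive answer.

For the last assertion, take $m=1$. Then $f_1\in DR$ if and only if $1\in\I$.\qed

\begin{corollary}\label{cor-param}
Given $f_1,\dots,f_m\in R$, one can compute a basis of the space of all $c\in k^m$ with $\sum c_if_i\in DR$, together with corresponding primitives.
\end{corollary}

\begin{proof}
This space is $\I\cap k^m$. It is found by linear algebra on normal forms with respect to a Gr\"obner basis of $\I$. The primitives are found by search.
\end{proof}

\section{Primitives of implicit elementary functions}\label{sec-field}

Until Section~\ref{subsec-abelian}, $K$ is an implicitly elementary field, with the forms \eqref{theta} and the dual derivations $D,\delta_1,\dots,\delta_n$. We begin by constructing a ring to which Theorem~\ref{thm-A} applies.

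Let $b_1,\dots,b_s$ be a $k$-basis of the span of $D\eta_1,\dots,D\eta_n$, and let $\Delta:=\det(D^{i-1}b_j)$ be its Wronskian. Since the constants of $K$ are $k$, we have $\Delta\neq0$. If $n=0$, we put $\Delta:=1$.

Write $K=k(y_0,\dots,y_n)[z]$, where the $y_i$ form a transcendence basis. Given $f\in K$, clearing denominators gives a nonzero $h\in k[y_0,\dots,y_n]$ such that
\[
R:=k[y_0,\dots,y_n,1/h][z]
\]
is finite \'etale over $k[y_0,\dots,y_n,1/h]$ and contains
\[
f,\quad x,\quad \eta_j,\quad \xi_j^{\pm1},\quad \delta_iy_j,\quad \det(\delta_iy_j)^{-1},\quad \Delta^{-1}.
\]
Then $R$ is smooth, its field of fractions is $K$, and $D,\delta_1,\dots,\delta_n$ is a commuting frame on $R$.

\begin{proposition}\label{prop-simple}
No nonzero prime ideal of $R$ is stable under $D$. Consequently, if $v\in K$ and $Dv\in R$, then $v\in R$.
\end{proposition}

\begin{proof}
Let $\q\neq0$ be a $D$-stable prime. Let $L$ be the field of fractions of $R/\q$, and let $C\supseteq k$ be its field of constants. Then
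\[
\trdeg_CL\le\trdeg_kL\le n .
\]
Since $Dx=1$ in $L$, we have $L\neq k$, and so $n\geq1$.

As $\Delta$ is a unit of $R$, the images of $b_1,\dots,b_s$ in $L$ are linearly independent over $C$. Suppose that the image of $\sum m_j\eta_j$ lies in $C$, where $m_j\in\Q$. In $R$ we can write $\sum m_jD\eta_j=\sum c_ib_i$ with $c_i\in k$. The left side vanishes in $L$, so all $c_i$ are zero. Thus $\sum m_j\eta_j$ is already a constant of $K$, and all $m_j$ are zero. Theorem~\ref{thm-ax} now gives $\trdeg_CL\ge n+1$, a contradiction.

Suppose that $v\in K\setminus R$. Since $R$ is normal, $v$ has a pole of some order $e\ge1$ at a prime $\q$ of height one. Let $\pi$ be a uniformiser of $R_\q$. As $\q$ is not $D$-stable, $D\pi$ is a unit of $R_\q$. Hence $Dv$ has a pole of order $e+1$ at $\q$, and $Dv\notin R$.
\end{proof}

The next proposition is due to Risch \cite{Ris76}; see also \cite{Ros76}. We include a proof adapted to our definition.

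\begin{proposition}\label{prop-equiv}
For $f\in K$, the following are equivalent.
\begin{enumerate}[(i)]
\item $f$ has a primitive in an implicitly elementary differential field $L\supseteq K$.
\item $f$ has a representation \eqref{liouville} with $c_i\in k$, $u_i\in K^*$ and $v\in K$.
\item $f$ has a primitive in an elementary extension of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and let $\trdeg_kL=n'+1$. By the exchange property, we may complete the pairs $(\eta_j,\xi_j)$ of $K$ to $n'$ pairs in $L$, with $\eta_1,\dots,\eta_{n'}$ linearly independent over $\Q$ modulo $k$. Then $\theta_0,\dots,\theta_{n'}$ is a basis of $\Omega_{L/k}$, and the dual derivations $\delta_j$ with $j>n$ vanish on $K$.

Let $\Phi\in L$ satisfy $D\Phi=f$. For $j>n$, put $\gamma_j:=\delta_j\Phi$. Then $D\gamma_j=\delta_jf=0$, so $\gamma_j\in k$. In $\Omega_{L/K}$ we have $d\Phi=\sum_{j>n}\gamma_j\theta_j$, that is,
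\[
dv+\sum_{j>n}\gamma_j\frac{d\xi_j}{\xi_j}=0,\qquad\text{where } v:=\Phi-\sum_{j>n}\gamma_j\eta_j .
\]
Rewrite the sum as $\sum c_i\,du_i/u_i$, with the $c_i$ linearly independent over $\Q$ and the $u_i$ monomials in the $\xi_j$. By Lemma~\ref{lem-ros}, $v$ and the $u_i$ are algebraic over $K$. By \eqref{exp-eq}, they satisfy \eqref{liouville}. Taking traces and norms gives (ii).

To deduce (iii) from (ii), adjoin a logarithm of each $u_i$ in turn, unless the current field already contains one. This introduces no new constants.

Finally, an elementary extension of $K$ is implicitly elementary. Indeed, algebraic steps preserve the definition. A transcendental step adds a pair $(\eta,\xi)$ whose form is independent of the earlier forms, and Lemma~\ref{lem-frame} applies. So (iii) implies (i).
\end{proof}

Let $L$ be a finitely generated extension of $k$. We call a form $\omega\in\Omega_{L/k}$ \emph{elementary} if $\omega=dv+\sum c_i\,du_i/u_i$ with $c_i\in k$, $u_i\in L^*$ and $v\in L$. By taking traces and norms, we see that a form which becomes elementary over a finite extension of $L$ is elementary over $L$.

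\begin{lemma}\label{lem-closed}
One can decide whether a given form $\omega\in\Omega_{L/k}$ is elementary.
\end{lemma}

\begin{proof}
Elementary forms are closed, so we may assume that $d\omega=0$. We use induction on the transcendence degree, the case $L=k$ being trivial. Choose a transcendence basis $y_0,\dots,y_e$, with partial derivatives $\partial_0,\dots,\partial_e$, and write $\omega=\sum a_j\,dy_j$. Let $k'$ be the algebraic closure of $k(y_1,\dots,y_e)$. Then $Lk'$ is a field of algebraic functions of $y_0$ over $k'$.

The algorithm for algebraic functions \cite{Ris70,Dav81,Tra84} decides whether
\begin{equation}\label{alg-int}
a_0=\partial_0v+\sum_ic_i\frac{\partial_0u_i}{u_i}\qquad\text{for some } c_i\in k' \text{ and } u_i,v\in Lk'.
\end{equation}
If not, then $\omega$ is not elementary.

Suppose that \eqref{alg-int} holds. We may replace the $u_i$ by a basis of the group that they generate in $(Lk')^*/k'^*$. Their divisors are then linearly independent. For $j\ge1$, the identity $\partial_ja_0=\partial_0a_j$ gives
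\[
\sum_i(\partial_jc_i)\frac{\partial_0u_i}{u_i}
=\partial_0\Big(a_j-\partial_jv-\sum_ic_i\frac{\partial_ju_i}{u_i}\Big).
\]
An exact differential has no residues, so $\partial_jc_i=0$ for all $i$ and $j$. Thus \eqref{alg-int} has a solution with $c_i\in k$, and we find one by search.

The form $\omega':=\omega-dv-\sum c_i\,du_i/u_i$ is closed and has no term in $dy_0$. So its coefficients are killed by $\partial_0$, and they lie in $k'$. The form $\omega$ is elementary if and only if $\omega'$ is elementary over some finite extension of $L$. In a representation of $\omega'$ with coefficients linearly independent over $\Q$, all the functions lie in $k'$, by Lemma~\ref{lem-ros}. We have therefore reduced the question to the same question over a finite extension of $k(y_1,\dots,y_e)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}\label{subsec-proofB}
Construct $R$ as above. By Proposition~\ref{prop-simple}, an element of $R$ has a primitive in $K$ if and only if it lies in $DR$. Theorem~\ref{thm-A} decides this, which proves (i).

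For (ii), we look for the gradient of the primitive. By Proposition~\ref{prop-equiv}, we must decide whether there is an elementary form $\omega\in\Omega_{K/k}$ with $\omega(D)=f$. Every form with $\omega(D)=f$ can be written as
\begin{equation}\label{omega}
\omega=f\theta_0+w_1\theta_1+\dots+w_n\theta_n,\qquad w_j\in K .
\end{equation}
If $\omega$ is closed, then the coefficients of $\theta_0\wedge\theta_j$ in $d\omega$ give
\begin{equation}\label{gradient}
Dw_j=\delta_jf,\qquad 1\le j\le n .
\end{equation}
This is an inhomogeneous form of the linear system satisfied by the gradient of a first integral; compare \cite[Proposition~4.4]{KSS26}. In a commuting frame the equations are uncoupled.

By (i), we can decide whether the equations \eqref{gradient} have solutions in $K$. If one of them has none, the answer to (ii) is negative. Otherwise we find solutions $w_j$ by search and define $\omega$ by \eqref{omega}.

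Each $w_j$ is unique up to an element of $k$. Hence every closed form with value $f$ at $D$ lies in $\omega+k\theta_1+\dots+k\theta_n$. By \eqref{theta}, the forms $\theta_1,\dots,\theta_n$ are themselves elementary. So the answer to (ii) is positive if and only if $\omega$ is elementary, and Lemma~\ref{lem-closed} decides this. In the positive case, a representation \eqref{liouville} is found by search.\qed

\subsection{Abelian integrals}\label{subsec-abelian}
The forms $\theta_1,\dots,\theta_n$ in \eqref{theta} are pulled back from invariant forms on $\mathbb G_a^n\times\mathbb G_m^n$. Every rational differential on a curve is the pull-back of an invariant form on a generalised Jacobian \cite[Chapter~V]{Ser88}. So the next theorem covers nonsingular systems of equations in which abelian integrals of any kind occur. In particular, it allows elliptic functions and the solutions of Jacobi's inversion problem.

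\begin{theorem}\label{thm-abelian}
Let $K$ be a differential field with constants $k$, finitely generated of transcendence degree $n+1$ over $k$, and containing $x$ with $Dx=1$. Suppose that we are given a connected commutative algebraic group $G$ over $k$, a point $g\in G(K)$, and invariant $1$-forms $\tau_1,\dots,\tau_n$ on $G$ such that the forms $\theta_j:=g^*\tau_j$ are linearly independent over $K$ and vanish at $D$. For $f\in K$, one can decide whether $f\in DK$, and whether $f=\omega(D)$ for some closed form $\omega\in\Omega_{K/k}$.
\end{theorem}

The second condition says that a primitive of $f$ is given by the abelian integral $\int\omega$.

\begin{proof}
Invariant forms on $G$ are closed, so the basis $dx,\theta_1,\dots,\theta_n$ is again dual to commuting derivations $D,\delta_1,\dots,\delta_n$. For an invariant form $\tau$, put $\mu(\tau):=(g^*\tau)(D)$. Let $\Delta$ be the Wronskian of a $k$-basis of the image of $\mu$. Construct $R$ as before, with this $\Delta$, and with the requirement $g\in G(R)$ in place of the conditions on $\eta_j$ and $\xi_j$. We claim that $R$ has no nonzero $D$-stable prime ideal.

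Let $\mathfrak a\subseteq\Lie G$ be the annihilator of $\ker\mu$, and let $G_0$ be the smallest algebraic subgroup of $G$ whose Lie algebra contains $\mathfrak a$. The invariant forms of $G/G_0$ pull back to elements of $\ker\mu$. Hence the coordinates of the image of $g$ in $G/G_0$ are killed by $D$, and this image is a $k$-point. So $g^*\tau=0$ whenever $\tau$ vanishes on $\Lie G_0$. It follows that $\tau_1,\dots,\tau_n$ have linearly independent restrictions to $\Lie G_0$.

Suppose that $\q\ne0$ is a $D$-stable prime. Let $L$ be obtained from the field of fractions of $R/\q$ by adjoining the algebraic closure $C$ of its constants. Then $\trdeg_CL\le n$ and $D\ne0$ on $L$. The images of $\theta_1,\dots,\theta_n$ in $\Omega_{L/C}$ vanish at $D$, so they are linearly dependent. Let $Y\subseteq G_C$ be the Zariski closure over $C$ of the image of $g$ in $G(L)$. By Lemma~\ref{lem-const}, some nontrivial $C$-linear combination $\tau$ of the $\tau_j$ restricts to zero on the smooth locus of $Y$.

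Let $G_1$ be the algebraic subgroup generated by $Y-Y$. For large $e$, the alternating sum $Y^{2e}\to G_1$ is surjective. The pull-back of $\tau$ under this map is the alternating sum of its restrictions to the factors, which is zero. Hence $\tau$ vanishes on $\Lie G_1$.

On the other hand, $Y$ lies in a coset of $G_1$. So if an invariant form $\tau'$ over $C$ vanishes on $\Lie G_1$, then $\mu(\tau')$ is zero in $L$. Since $\Delta$ is a unit, $\tau'\in(\ker\mu)\otimes_kC$. Thus $\Lie G_1\supseteq\mathfrak a\otimes_kC$. The smallest algebraic subgroup of $G_C$ with this property is stable under $\operatorname{Aut}(C/k)$, so it is defined over $k$ and equals $(G_0)_C$. Therefore $G_1\supseteq(G_0)_C$, and $\tau$ vanishes on $\Lie G_0$. This contradiction proves the claim.

As in Proposition~\ref{prop-simple}, it follows that $R\cap DK=DR$. Thus Theorem~\ref{thm-A} decides whether $f\in DK$, and whether the equations \eqref{gradient} are solvable. If they are, then a closed form with value $f$ at $D$ exists if and only if the resulting form \eqref{omega} is closed.
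\end{proof}

\section{Integrals of the Lambert function}\label{sec-examples}

\subsection{The generic point does not suffice}
Let $K=k(x,y)$ with $y=W(x)$. We take $\eta_1=y$ and $\xi_1=x/y$, so that
\[
\theta_1=\frac{1+y}{y}\,dy-\frac{dx}{x},\qquad
\delta_1=\frac{y}{1+y}\,\partial_y,\qquad
D=\partial_x+\frac1x\,\delta_1 .
\]
The Wronskian $\Delta=Dy$ is a unit of $R:=k[x^{\pm1},y^{\pm1},(1+y)^{-1}]$, so Proposition~\ref{prop-simple} applies to this ring.

Let $f=y/x^2$. Then $D(y/x)=(\delta_1-1)f$, so $X_1-1\in\I$. In particular, the class of $f$ vanishes at the generic point of $\operatorname{Spec}T$.

We test the ideal $I=(X_1-1)$. Here $r=0$ and $\lambda_1=1$, and Lemma~\ref{lem-coh}(ii) leads to the form
\[
z=f\,dx+\frac yx\,\theta_1=\frac{1+y}{x}\,dy .
\]
The form $\theta_1=-\nabla1$ is exact, and $\nabla(yg/x)=(y/x)(dg-g\,dy)$ for $g\in R$. So $f\in DR$ would require a function $g\in k(y)$ with $g'-g=1+1/y$. There is none, since $g'-g$ cannot have a simple pole at $y=0$.

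Hence $\I=(X_1-1)$. As $X_1\notin\I$, equation \eqref{gradient} has no solution. We recover the known fact that $W(x)/x^2$ has no primitive elementary over $K$.

\subsection{A product of two Lambert functions}
Let $K=k(x,y_1,y_2)$ with $y_1=W(x)$ and $y_2=W(x+1)$. We take $\eta_j=y_j$, $\xi_1=x/y_1$ and $\xi_2=(x+1)/y_2$. Then
\[
\delta_j=\frac{y_j}{1+y_j}\,\partial_{y_j},\qquad
D=\partial_x+\frac1x\,\delta_1+\frac1{x+1}\,\delta_2 .
\]
Regarding $x,y_1,y_2$ as indeterminates, we obtain a commuting frame on $R:=A\otimes_k B_1\otimes_k B_2$, where
\[
A:=k\Big[x,\frac1{x(x+1)}\Big],\qquad B_j:=k\Big[y_j,\frac1{y_j(1+y_j)}\Big].
\]

We first check the hypotheses directly. Let $\q$ be a $D$-stable prime of $R$, possibly zero. Let $L$ be the field of fractions of $R/\q$, with field of constants $C$. Each $Dy_j$ is a unit of $R$, so $y_j\notin C$. By Theorem~\ref{thm-ax}, $x$ and $y_1$ are algebraically independent over $C$. Suppose that $m_1y_1+m_2y_2\in C$ for some nonzero $(m_1,m_2)\in\Z^2$. Then $m_2\neq0$, so $y_2\in C(y_1)$. Also $\xi_1^{m_1}\xi_2^{m_2}\in C$, so $x^{m_1}(x+1)^{m_2}\in C(y_1)$, which is impossible. Theorem~\ref{thm-ax} therefore gives $\trdeg_CL\geq3$. Hence $\q=0$ and $C=k$. So $K$ is the field of fractions of $R$, it is implicitly elementary, and $R\cap DK=DR$.

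Let $f=y_1y_2$. We test $I=0$, for which $\p=0$ and $F=k(\lambda_1,\lambda_2)$. By \eqref{M-loc},
\[
\Sigma_\p(M)=\frac{A_F}{\big(\partial_x+\frac{\lambda_1}{x}+\frac{\lambda_2}{x+1}\big)A_F}
\otimes_F\frac{B_{1,F}}{(\delta_1-\lambda_1)B_{1,F}}
\otimes_F\frac{B_{2,F}}{(\delta_2-\lambda_2)B_{2,F}},
\]
and the class of $f$ is $1\otimes y_1\otimes y_2$. We show that each factor is nonzero.

Suppose that $g\in F(x)$ satisfies
\[
g'+\Big(\frac{\lambda_1}{x}+\frac{\lambda_2}{x+1}\Big)g=1 .
\]
Since the $\lambda_j$ are not integers, $g$ has no finite pole, and it vanishes at $0$ and $-1$. So $g$ is a polynomial of degree $e\ge2$. As $e+\lambda_1+\lambda_2\neq0$, the left side has degree $e-1\ge1$, a contradiction.

Next suppose that $g\in F(y_j)$ satisfies $(\delta_j-\lambda_j)g=y_j$, that is,
\[
y_jg'-\lambda_j(1+y_j)g=y_j(1+y_j).
\]
Again $g$ has no finite pole. Comparing degrees and constant terms gives $g=cy_j$ with $c\in F$. Then $-\lambda_jc=1$ and $c-\lambda_jc=1$, which are incompatible.

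Hence $\I=0$. In particular $\delta_1f\notin DK$, so \eqref{gradient} has no solution. By Section~\ref{subsec-proofB}, the function $W(x)W(x+1)$ has no implicit elementary primitive.

\begin{thebibliography}{CDG26}

\bibitem[Ax71]{Ax71} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[Bla26]{Bla26} S. Blake, \emph{Parallel integration over simple radical extensions II: Mixed towers}, arXiv:2609.13643.

\bibitem[Bro90]{Bro90} M. Bronstein, \emph{Integration of elementary functions}, J. Symbolic Comput. \textbf{9} (1990), 117--173.

\bibitem[Bro07]{Bro07} M. Bronstein, \emph{Structure theorems for parallel integration}, J. Symbolic Comput. \textbf{42} (2007), 757--769.

\bibitem[CDG26]{CDG26} S. Chen, H. Du, Y. Gao, H. Huang, W. Li and Z. Li, \emph{Complete reduction for derivatives in a transcendental Liouvillian extension}, arXiv:2602.03592.

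\bibitem[CKL26]{CKL26} S. Chen, M. Kauers, W. Li, X. Li and D. Masser, \emph{Symbolic integration in Weierstrass-like extensions}, arXiv:2602.06873.

\bibitem[CGH96]{CGH96} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, \emph{On the Lambert $W$ function}, Adv. Comput. Math. \textbf{5} (1996), 329--359.

\bibitem[Dav81]{Dav81} J. H. Davenport, \emph{On the integration of algebraic functions}, Lecture Notes in Computer Science, vol. 102, Springer, 1981.

\bibitem[DR24]{DR24} H. Du and C. G. Raab, \emph{Reduction systems and degree bounds for integration}, preprint, 2024.

\bibitem[EHV92]{EHV92} D. Eisenbud, C. Huneke and W. Vasconcelos, \emph{Direct methods for primary decomposition}, Invent. Math. \textbf{110} (1992), 207--235.

\bibitem[GTZ88]{GTZ88} P. Gianni, B. Trager and G. Zacharias, \emph{Gr\"obner bases and primary decomposition of polynomial ideals}, J. Symbolic Comput. \textbf{6} (1988), 149--167.

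\bibitem[JK25]{JK25} R. Jaoui and J. Kirby, \emph{Integration in finite terms and exponentially algebraic functions}, arXiv:2510.26248.

\bibitem[KSS26]{KSS26} P. Kumbhakar, C. Sahu and V. R. Srinivasan, \emph{Liouvillian first integrals of differential equations: A Galoisian approach}, arXiv:2610.08623.

\bibitem[LS91]{LS91} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. \textbf{66} (1991), 458--503.

\bibitem[OT99]{OT99} T. Oaku and N. Takayama, \emph{An algorithm for de Rham cohomology groups of the complement of an affine variety via $D$-module computation}, J. Pure Appl. Algebra \textbf{139} (1999), 201--233.

\bibitem[OT01]{OT01} T. Oaku and N. Takayama, \emph{Algorithms for $D$-modules: restriction, tensor product, localization, and local cohomology groups}, J. Pure Appl. Algebra \textbf{156} (2001), 267--308.

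\bibitem[Pha79]{Pha79} F. Pham, \emph{Singularit\'es des syst\`emes diff\'erentiels de Gauss--Manin}, Progress in Mathematics, vol. 2, Birkh\"auser, 1979.

\bibitem[Raa12]{Raa12} C. G. Raab, \emph{Definite integration in differential fields}, Ph.D. thesis, Johannes Kepler Universit\"at Linz, 2012.

\bibitem[Ris69]{Ris69} R. H. Risch, \emph{The problem of integration in finite terms}, Trans. Amer. Math. Soc. \textbf{139} (1969), 167--189.

\bibitem[Ris70]{Ris70} R. H. Risch, \emph{The solution of the problem of integration in finite terms}, Bull. Amer. Math. Soc. \textbf{76} (1970), 605--608.

\bibitem[Ris76]{Ris76} R. H. Risch, \emph{Implicitly elementary integrals are elementary}, Proc. Amer. Math. Soc. \textbf{57} (1976), 1--7.

\bibitem[Rit48]{Rit48} J. F. Ritt, \emph{Integration in finite terms: Liouville's theory of elementary methods}, Columbia University Press, 1948.

\bibitem[Ros76]{Ros76} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

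\bibitem[SST00]{SST00} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[Ser88]{Ser88} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics, vol. 117, Springer, 1988.

\bibitem[SSC85]{SSC85} M. F. Singer, B. D. Saunders and B. F. Caviness, \emph{An extension of Liouville's theorem on integration in finite terms}, SIAM J. Comput. \textbf{14} (1985), 966--990.

\bibitem[Tra84]{Tra84} B. M. Trager, \emph{Integration of algebraic functions}, Ph.D. thesis, Massachusetts Institute of Technology, 1984.

\end{thebibliography}

\end{document}
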